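\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill\rule{4pt}{8pt}\par\vspace{\baselineskip}}
\newtheorem{lm}{Lemma}[section]
\newtheorem{pr}[lm]{Proposition}
\newtheorem{te}[lm]{Theorem}
\newtheorem{co}[lm]{Corollary}
\newtheorem{re}[lm]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\CG}{\mathcal{C}_{\Gamma}}
\newcommand{\DG}{\mathcal{D}_{\Gamma}}
\newcommand{\Cb}{\overline{\mathcal{C}_{\Gamma}}}
\newcommand{\Db}{\overline{\mathcal{D}_{\Gamma}}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Gb}{\overline{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}

\begin{document}
\title{Wide Morita contexts, exactness modulo torsion and equivalence results}
\author{Claude}
\date{Autonomous unpublished manuscript}
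\maketitle

\begin{abstract}
We give a short proof of the equivalence theorem of Chifan,
D\u{a}sc\u{a}lescu and N\u{a}st\u{a}sescu for right wide Morita contexts,
both for closed objects of abelian categories and for quotients of
Grothendieck categories. It rests on one identity, which shows that the
functors of a wide Morita context are exact modulo the objects on which the
context vanishes. The same method proves their theorem for left wide Morita
contexts. The theorems of Kato, M\"{u}ller and Berbec are special cases.
\end{abstract}

\section{Introduction and preliminaries}

Two rings connected by a Morita context need not have equivalent module
categories. By the work of Kato \cite{kato} and M\"{u}ller \cite{muller}, they
do so after the modules annihilated by the trace ideals are factored out.
Berbec \cite{berbec} proved the corresponding statement for the contexts
between coalgebras introduced by Takeuchi \cite{ta}. The wide Morita contexts
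of Casta\~{n}o Iglesias and G\'omez Torrecillas \cite{cg0}, \cite{cg} cover
both situations.

Chifan, D\u{a}sc\u{a}lescu and N\u{a}st\u{a}sescu \cite{cdn} extended the
Kato-M\"{u}ller Theorem to right wide Morita contexts whose functors have
right adjoints. They showed that these adjoints give an equivalence between
the categories of closed objects \cite[Theorem 3.8]{cdn} and, for Grothendieck
categories, between quotient categories \cite[Theorem 5.3]{cdn}. (We count the
introduction of \cite{cdn} as its Section 1.) Their proof constructs a left
wide Morita context on the adjoints, studies the trace subobjects, and uses
these to characterize closed objects. To reach the quotient categories, it
then compares two notions of closed object by Zorn's Lemma. Their theorem on
left contexts \cite[Theorem 7.5]{cdn} has a separate proof, by transfinite
induction.

The aim of this paper is to prove the three theorems without any of these
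steps. We use instead the following fact: {\em if $F$ is one of the functors
of a right wide Morita context and $i$ is a monomorphism, then the context
vanishes on the kernel of $F(i)$}. Its proof takes two lines. By adjunction,
it says that the right adjoint of $F$ preserves closed objects. In the
quotient category, it says that $F$ becomes exact, and so descends by the
universal property.

Several ingredients are known, and we reprove them for completeness. Lemma
\ref{gab} is Gabriel's \cite[III.2]{gabriel} in the case of Serre
subcategories. Parts (1) and (2) of Proposition \ref{key}, and the use of the
Yoneda Lemma in Theorem \ref{closed}, come from \cite{cdn}. The work closest
to Section \ref{groth} is that of Chen, Li and Wu \cite{clw}, on Morita
contexts between rings. They descend the tensor functors to quotient
categories by a criterion involving ${\rm Tor}_1$, show that the condition on
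${\rm Tor}_1$ holds automatically, and relate descent to the preservation of
closed modules by right adjoints. Proposition \ref{key}(3) replaces their
condition on ${\rm Tor}_1$ in an arbitrary abelian category, where neither
elements nor projective resolutions are available.

The paper is arranged as follows. Section \ref{ab} contains the basic identity
and the theorem on closed objects. Section \ref{groth} proves the theorem on
quotient categories, and Section \ref{left} treats left contexts. In Section
\ref{app} we specialize to rings and coalgebras.

All categories are abelian, functors are additive, and subcategories are full.
A {\em right wide Morita context} $\Gamma=(F,G,\eta,\rho)$ between $\A$ and
$\B$ consists of right exact functors $F:\B\to\A$, $G:\A\to\B$ and natural
transformations $\eta:FG\to 1_{\A}$, $\rho:GF\to 1_{\B}$ such that
\[
\eta_{FY}=F(\rho_Y),\qquad \rho_{GX}=G(\eta_X)\qquad (X\in\A,\ Y\in\B).
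\]
For a {\em left} wide Morita context the functors are left exact, and $\eta$
and $\rho$ go in the opposite direction. Both definitions are symmetric in
$(\A,F,\eta)$ and $(\B,G,\rho)$, and we use this symmetry freely. In both
cases we put
\[
\CG=\{X\in\A\mid \eta_X=0\},\qquad \DG=\{Y\in\B\mid \rho_Y=0\}.
\]
For a right context, naturality shows that $X\in\CG$ if and only if
$f\circ\eta_U=0$ for all $f:U\to X$, which is the definition used in
\cite{cdn}.

Let $\C$ be a subcategory of $\A$. An object $M$ is {\em $\C$-torsion free} if
it has no non-zero subobject in $\C$. It is {\em $\C$-injective} if morphisms
to $M$ extend along every monomorphism with cokernel in $\C$, and {\em
$\C$-closed} if it has both properties. A morphism is a {\em
$\C$-isomorphism} if its kernel and cokernel lie in $\C$.

\section{Right wide Morita contexts and closed objects}\label{ab}

\begin{lm}\label{gab}
Assume that $\C$ contains $0$ and is closed under factor objects. Then $M$ is
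$\C$-closed if and only if $\Hom(u,M)$ is bijective for every
$\C$-isomorphism $u$. In this case $\Hom(X,M)=0$ for all $X\in\C$.
\end{lm}
{\bf Proof:} Let $M$ be $\C$-closed. A morphism from an object of $\C$ to $M$
has its image in $\C$, so it is zero. If $u:X\to X'$ is a $\C$-isomorphism,
any $f:X\to M$ therefore vanishes on $\Ker u$, factors through $\Img u$, and
extends to $X'$. The extension is unique since $\Hom(\Coker u,M)=0$. For the
converse, take for $u$ the morphisms $X\to 0$ with $X\in\C$ and the
monomorphisms with cokernel in $\C$. \qed

The next result is the only place where we compute with a right context.

\begin{pr}\label{key}
Let $\Gamma=(F,G,\eta,\rho)$ be a right wide Morita context between $\A$ and
$\B$. Then:\\
(1) $F(\DG)\subseteq\CG$, and $\CG$ is closed under factor objects.\\
(2) $\eta_X$ is a $\CG$-isomorphism for every $X\in\A$.\\
(3) $\Ker F(i)\in\CG$ for every monomorphism $i:Y\to Y'$ in $\B$.
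\end{pr}
{\bf Proof:} The inclusion in (1) follows from $\eta_{FY}=F(\rho_Y)$. Let
$q:X\to Q$ be an epimorphism with $q\circ\eta_X=0$. Then
$\eta_Q\circ FG(q)=0$ and $FG(q)$ is an epimorphism, so $Q\in\CG$. This
completes (1) and shows that $\Coker\eta_X\in\CG$.

For any monomorphism $k:K\to FY$ we have
\begin{equation}\label{identity}
k\circ\eta_K=\eta_{FY}\circ FG(k)=F\bigl(\rho_Y\circ G(k)\bigr),
\end{equation}
so $K\in\CG$ as soon as $\rho_Y\circ G(k)=0$. This applies when $Y=GX$ and $k$
is the kernel of $\eta_X$, because $\rho_{GX}\circ G(k)=G(\eta_X\circ k)=0$.
It also applies when $k$ is the kernel of $F(i)$, because $i$ is a
monomorphism and
\[
i\circ\rho_Y\circ G(k)=\rho_{Y'}\circ G\bigl(F(i)\circ k\bigr)=0.
\]
This proves (2) and (3). \qed

We can now prove \cite[Theorem 3.8]{cdn}.

\begin{te}\label{closed}
Let $\Gamma=(F,G,\eta,\rho)$ be a right wide Morita context between abelian
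categories $\A$ and $\B$, and assume that $F$ and $G$ have right adjoints $F'$
and $G'$. Then $F'$ and $G'$ restrict to mutually inverse equivalences between
the $\CG$-closed objects of $\A$ and the $\DG$-closed objects of $\B$.
\end{te}
{\bf Proof:} Let $M$ be $\CG$-closed. We apply Lemma \ref{gab} to $M$ three
times, using the three parts of Proposition \ref{key}.

If $Y\in\DG$, then $FY\in\CG$, so $\Hom(Y,F'M)\simeq\Hom(FY,M)=0$. Thus $F'M$
is $\DG$-torsion free.

If $i$ is a monomorphism with cokernel in $\DG$, then $\Ker F(i)$ and
$\Coker F(i)=F(\Coker i)$ lie in $\CG$. So $\Hom(F(i),M)$ is bijective, and by
adjunction so is $\Hom(i,F'M)$. Thus $F'M$ is $\DG$-closed.

Since $\eta_X$ is a $\CG$-isomorphism, we have bijections
\[
\Hom(X,M)\simeq\Hom(FGX,M)\simeq\Hom(X,G'F'M),
\]
natural in $X$ and $M$. By the Yoneda Lemma, $M\simeq G'F'M$ naturally in $M$.
The corresponding statements for $\DG$-closed objects hold by symmetry. \qed

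\begin{re}\label{dual}
A left wide Morita context is a right one between the opposite categories,
with the same $\CG$ and $\DG$. So for a left context Proposition \ref{key}
shows that $F(\DG)\subseteq\CG$, that each $\eta_X$ is a $\CG$-isomorphism,
and that $\Coker F(p)\in\CG$ for every epimorphism $p$. In the same way,
Theorem \ref{closed} dualizes to \cite[Theorem 4.6]{cdn}.
\end{re}

\section{Grothendieck categories and equivalence of quotient
categories}\label{groth}

From now on $\A$ and $\B$ are Grothendieck categories. A subcategory $\Lo$ of
$\A$ is {\em localizing} if it is closed under subobjects, factor objects,
extensions and direct sums. We use the following standard properties of the
quotient functor $T:\A\to\A/\Lo$ (see \cite[Chapter III]{gabriel}).
\begin{itemize}
\item[(a)] $T$ is exact, and $TX=0$ if and only if $X\in\Lo$. Hence $T(u)$ is
invertible if and only if $u$ is an $\Lo$-isomorphism.
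\item[(b)] Every exact functor on $\A$ that vanishes on $\Lo$ factors through
$T$.
\item[(c)] $T$ has a right adjoint $S$. The functors $T$ and $S$ give mutually
inverse equivalences between the $\Lo$-closed objects of $\A$ and $\A/\Lo$.
\end{itemize}
As usual, we identify $\A/\Lo$ with the category of $\Lo$-closed objects by
means of (c). Let $\Cb$ and $\Db$ be the smallest localizing subcategories
containing $\CG$ and $\DG$. We denote the associated functors by
$T_{\A},S_{\A}$ and $T_{\B},S_{\B}$.

\begin{pr}\label{descent}
Let $\Gamma=(F,G,\eta,\rho)$ be a right or left wide Morita context such that
$F$ and $G$ commute with direct sums. Then there are mutually inverse
equivalences $\Fb:\B/\Db\to\A/\Cb$ and $\Gb:\A/\Cb\to\B/\Db$ with
\[
T_{\A}F=\Fb\,T_{\B},\qquad T_{\B}G=\Gb\,T_{\A}.
\]
\end{pr}
{\bf Proof:} For a right context, $T_{\A}F$ is right exact, and it preserves
monomorphisms by Proposition \ref{key}(3). For a left context, it is left
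exact, and it preserves epimorphisms by Remark \ref{dual}. So $T_{\A}F$ is
exact. It also commutes with direct sums, since $T_{\A}$ is a left adjoint.
Hence the objects on which it vanishes form a localizing subcategory. This
subcategory contains $\DG$, because $F(\DG)\subseteq\CG$, and so it contains
$\Db$. Now (b) gives $\Fb$, and symmetry gives $\Gb$.

Each $\eta_X$ is a $\CG$-isomorphism, so
$\Fb\,\Gb\,T_{\A}=T_{\A}FG\simeq T_{\A}$. Composing with $S_{\A}$ we get
$\Fb\,\Gb\simeq 1$. Symmetrically, $\Gb\,\Fb\simeq 1$. \qed

The next result is \cite[Theorem 5.3]{cdn}. Its proof does not use Theorem
\ref{closed}.

\begin{te}\label{quotient}
Let $\Gamma=(F,G,\eta,\rho)$ be a right wide Morita context between
Grothendieck categories $\A$ and $\B$, and assume that $F$ and $G$ have right
adjoints $F'$ and $G'$. Then $F'$ and $G'$ restrict to mutually inverse
equivalences between $\A/\Cb$ and $\B/\Db$.
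\end{te}
{\bf Proof:} Left adjoints commute with direct sums, so Proposition
\ref{descent} applies. As $\Fb$ and $\Gb$ are inverse equivalences, each is a
right adjoint of the other. Taking right adjoints in the two equalities of
that proposition, we obtain
\[
F'S_{\A}\simeq S_{\B}\Gb,\qquad G'S_{\B}\simeq S_{\A}\Fb.
\]
Thus $F'$ and $G'$ preserve closed objects, and under the identifications (c)
their restrictions are $\Gb$ and $\Fb$. \qed

\begin{co}
If moreover every $\eta_X$ is an epimorphism, then $F$ induces an equivalence
$\B/\Db\to\A$, whose inverse is given by $F'$.
\end{co}
{\bf Proof:} In this case $\eta_X=0$ forces $X=0$, so $\Cb=0$. \qed

\section{Left wide Morita contexts}\label{left}

We now prove \cite[Theorem 7.5]{cdn}. There $F$ and $G$ are assumed to commute
with direct limits. We need only direct sums, which are direct limits of
finite sums.

\begin{te}\label{leftth}
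Let $\Gamma=(F,G,\eta,\rho)$ be a left wide Morita context between
Grothendieck categories $\A$ and $\B$ such that $F$ and $G$ commute with
direct sums. Then $F$ and $G$ restrict to mutually inverse equivalences
between $\B/\Db$ and $\A/\Cb$.
\end{te}
{\bf Proof:} By Proposition \ref{descent}, (c) and symmetry, it is enough to
show that $GM$ is $\Db$-closed whenever $M$ is $\Cb$-closed. Since $\eta_M$ is
a $\Cb$-isomorphism, Lemma \ref{gab} gives $r:FGM\to M$ with
$r\circ\eta_M=1_M$. Consider the maps
\[
\Hom(Y,GM)\longrightarrow\Hom(FY,M)\longrightarrow\Hom(Y,GM)
\]
given by $f\mapsto r\circ F(f)$ and $g\mapsto G(g)\circ\rho_Y$. They are
natural in $Y$, and their composite is the identity, because
\[
G(r)\circ GF(f)\circ\rho_Y=G(r)\circ\rho_{GM}\circ f
=G(r\circ\eta_M)\circ f=f.
\]
Let $v$ be a $\Db$-isomorphism. Then $T_{\A}F(v)=\Fb\,T_{\B}(v)$ is
invertible, so $F(v)$ is a $\Cb$-isomorphism and $\Hom(F(v),M)$ is bijective.
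Its retract $\Hom(v,GM)$ is then bijective too. By Lemma \ref{gab}, $GM$ is
$\Db$-closed. \qed

\section{Applications}\label{app}

We briefly recall how the classical results arise. Further examples are worked
out in \cite{cdn}.

\subsection{Morita contexts and the Kato-M\"{u}ller Theorem}

Let $(R,S,M,N,\phi,\psi)$ be a Morita context between rings with identity,
with $\phi:M\otimes_SN\to R$ and $\psi:N\otimes_RM\to S$. The functors
$F=M\otimes_S-$ and $G=N\otimes_R-$, with the transformations induced by
$\phi$ and $\psi$, form a right wide Morita context. Here $\CG$ and $\DG$
consist of the modules annihilated by $\Img\phi$ and by $\Img\psi$,
respectively. Theorem \ref{quotient} says that $\Hom_R(M,-)$ and $\Hom_S(N,-)$
are inverse equivalences between the corresponding quotient categories. This
is the Kato-M\"{u}ller Theorem. In this setting, identity (\ref{identity}) is
the associativity law
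\[
\phi(m\otimes n)\sum_j m_j\otimes y_j=m\otimes\sum_j\psi(n\otimes m_j)\,y_j .
\]

\subsection{Morita-Takeuchi contexts and Berbec's theorem}

A Morita-Takeuchi context between two coalgebras over a field defines a left
wide Morita context between their categories of comodules \cite{cg}. Its
functors are cotensor products, which commute with direct sums. Theorem
\ref{leftth} then gives the equivalence of quotient categories found in
\cite{berbec}.

\end{document}
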